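# Upper Bounding Rainbow $k$-Connection Number by Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *rainbow $k$-connection number* $\mathrm{rc}_k(G)$ is the least number of edge colors with which any two vertices of $G$ can be joined by $k$ internally disjoint paths, none of which repeats a color. In 2011, Fujita, Liu and Magnant asked for a sharp upper bound on $\mathrm{rc}_k(G)$ over all $\ell$-connected graphs on $n$ vertices. Giving distinct colors to the edges of a sparse $k$-connected subgraph shows that $kn$ colors suffice.

We answer the question up to an absolute constant factor, for all fixed $k\le \ell$ and large $n$: the maximum lies between $(1-o(1))\,n/(\ell-k+1)$ and $(312+o(1))\,n/(\ell-k+1)$. We also show that $(3+o(1))n$ colors suffice for every $k$-connected graph, whatever the fixed value of $k$.

## 1 Introduction

All graphs are finite and simple. Call a path in an edge-colored graph **rainbow** if its edges have distinct colors. For a $k$-connected graph $G$, the **rainbow $k$-connection number** $\mathrm{rc}_k(G)$ is the least number of colors in an edge-coloring in which any two vertices are joined by $k$ internally disjoint rainbow paths. Chartrand, Johns, McKeon and Zhang introduced the case $k=1$ in [3] and the general parameter in [4]. See [14] for a survey.

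For $k=1$, the effect of connectivity has been studied closely. A $2$-connected graph on $n$ vertices has $\mathrm{rc}_1(G)\le\lceil n/2\rceil$ [7, 13]. An $\ell$-connected graph has $\mathrm{rc}_1(G)\le(2+\varepsilon)n/\ell+23/\varepsilon^2$ for every $\varepsilon>0$ [13], and the order $n/\ell$ is optimal.

Fujita, Liu and Magnant [9] posed the general problem, which is restated in [12]: *for $1\le k\le\ell$, derive a sharp upper bound on $\mathrm{rc}_k(G)$ for $\ell$-connected graphs $G$ on $n$ vertices.* They proved that $\mathrm{rc}_2(G)\le(\ell+1)n/\ell$. Li and Liu [12] improved this to $\mathrm{rc}_2(G)\le n$, which is sharp for $\ell=2$. For general $k$, there is a $k$-connected spanning subgraph with fewer than $kn$ edges, so $\mathrm{rc}_k(G)\le kn$. We know of no earlier general bound with a smaller coefficient for $k\ge3$.

Define
$$c(k,\ell)=\limsup_{n\to\infty}\ \frac1n\max\{\mathrm{rc}_k(G): G\text{ is }\ell\text{-connected},\ |V(G)|=n\}.$$
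We show that, up to an absolute constant, this quantity depends only on $\ell-k$.

**Theorem 1.** *For all $1\le k\le\ell$,*
$$\frac1{\ell-k+1}\le c(k,\ell)\le\frac{312}{\ell-k+1}.$$
*Moreover, $c(k,k)\le3$, and $c(k,\ell)\le1$ when $k<\ell$.*

For the lower bound, let $d=\ell-k+1$ and join a $K_{k-1}$ completely to the $d$th power of a path on $n-k+1$ vertices. This graph is $\ell$-connected for large $n$. Of any $k$ internally disjoint paths between the ends of the path, one avoids the $K_{k-1}$, and so has at least $(n-k)/d$ edges.

The theorem is new for $k\ge2$. It does not determine the exact value of $c(k,\ell)$, and the proof gives no explicit bound on how large $n$ must be.

### 1.1 Overview of our Techniques

As in earlier work on $\mathrm{rc}_1$ [2, 11], we spend most colors on a core of the graph and attach the other vertices cheaply. Our core is a *skeleton*, which keeps $o(n)$ terminals connected after the deletion of fewer than $\ell$ other vertices. Any pair of vertices needs only a few edges outside it. We show that almost all of a suitable skeleton lies in *tubes*: long subgraphs of bounded width, crossed by disjoint paths called *strands*.

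The upper bounds come in three takes. In Take 1 we give distinct colors to the strand edges and color most other edges randomly from a small palette. Each pair of vertices then loses at most one path, which handles $k<\ell$.

In Take 2 no path may be lost. We show that an unavoidable conflict between two edges already occurs between the first and last edges of some chosen path. Each edge has fewer than $2n$ such conflicts.

In Take 3 strands share colors. Each cell of a tube names a small set $\sigma$ of strands, and an edge of that cell on a strand $P$ gets a color from a palette indexed by $\sigma\cup\{P\}$. All other occurrences of the colors in the cell then lie on strands of $\sigma$. We discard the few paths that travel along those strands.

Several tools are borrowed. The use of several random terminal sets follows Chuzhoy and Khanna [6], and the branching in Lemma 2 is in the style of Monien [15]. The uncrossing in Section 2.5 is standard in network design [10]. The passage to uniform cells uses ideas from Simon's factorization forests [17] and from the linear decompositions in [1].

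### 1.2 Preliminaries

Fix $k\le\ell$ and $\varepsilon>0$, and put $d=\ell-k+1$. The graph $G=(V,E)$ runs through a sequence of $\ell$-connected graphs with $n=|V|\to\infty$ and $\mathrm{rc}_k(G)/n\to c(k,\ell)$. We pass to subsequences freely. Constants in $O(\cdot)$ may depend on $\ell$ and $\varepsilon$.

By Nagamochi and Ibaraki [16], $G$ has an $\ell$-connected spanning subgraph that is a union of $\ell$ forests. Deleting edges cannot decrease $\mathrm{rc}_k$, so we assume that **any $p$ vertices span at most $\ell p$ edges**.

We identify an edge set $F$ with the spanning subgraph $(V,F)$. *Independent* means internally disjoint, and $\kappa_F(u,v)$ is the maximum number of independent $u$–$v$ paths in $F$. A *separation* of $F$ is a partition $(A,X,B)$ of $V$ with no edge of $F$ between the *sides* $A$ and $B$. Its *separator* is $X$ and its *order* is $|X|$. We write $N(A)$ for the set of neighbors of $A$ outside $A$ in $G$, and $N[A]=A\cup N(A)$.

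For $T\subseteq V$, a *$T$-cut* is a partition $(A,X,B)$ of $V$ such that $T$ avoids $X$ and meets both $A$ and $B$. Given edge weights $x$, its *capacity* is $|X|$ plus the total weight of the edges between $A$ and $B$. We use the rounding theorem for element connectivity.

**Theorem 2** (Fleischer, Jain and Williamson [8]; see also [5]). *Let $x\in[0,1]^E$ give every $T$-cut capacity at least $\ell$, and let the edges have nonnegative costs. Then some $x'\in\{0,1\}^E$ has the same property and costs at most twice as much as $x$.*

A family of sets of total size $O(n)$ is **tight** if each member has size $O(\log n)$ and, for every $\delta>0$, there is a constant $M$ such that the members larger than $M$ have total size at most $\delta n$ for all large $n$. Any $o(n)$ members of a tight family have total size $o(n)$.

**Lemma 1.** *Along a subsequence, a family of total size $O(n)$ can be made tight by deleting $o(n)$ members.*

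*Proof.* By diagonalization, assume that for each $M$ the members of size at most $M$ have total size $(a_M+o(1))n$. Let $a=\lim a_M$. Choose $M_n\le\log n$ tending to infinity so slowly that the members of size at most $M_n$ have total size $(a+o(1))n$. Delete the $O(n/M_n)$ other members. ∎

## 2 Proof of Theorem 1

We first introduce the structures common to all three takes. The proof that they exist, Lemma 3, is deferred to Section 2.5.

### 2.1 Skeletons and tubes

Let $\rho=\lceil n^{1/(20\ell)}\rceil$ and $R=3\rho^\ell=O(n^{1/20})$. Consider a vertex $u$, a set $D$ of at most two edges, and a set $X\subseteq V-u$ with $|X|<\ell$. Fix a tree $\Pi(u,D,X)$ in $G-D-X$ that contains $u$ and either has exactly $\rho$ vertices or spans a smaller component.

There are $n^{O(1)}$ such trees. Assign each vertex independently to at most one of $T_1,\dots,T_\ell$, with probability $\rho^{-1/2}$ for each set. With high probability these sets have total size $o(n)$, and each meets all our trees with $\rho$ vertices. Fix such sets and call their elements **terminals**.

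An edge set $H$ is a **skeleton** if it has the following property for each $i$:

$(\mathrm S_i)$ For every $X\subseteq V\setminus T_i$ with $|X|<\ell$, the set $T_i$ lies in one component of $H-X$.

**Lemma 2.** *Let $H$ be a skeleton, let $u\ne v$, and let $G'$ be $G$ or $G-e$ for an edge $e\notin H$. There is a set $L$ of at most $R$ edges of $G'$ with $\kappa_{H\cup L}(u,v)\ge\min\{\ell,\kappa_{G'}(u,v)\}$.*

*Proof.* Let $D$ consist of $e$ and $uv$, as far as these edges exist. Start from $X'=\emptyset$. Whenever a set $X'$ with $|X'|<\ell-1$ is reached, also reach $X'+x$ for each vertex $x\ne u$ of $\Pi(u,D,X')$. Let $L_u$ be the union of the trees of all reached sets, so $|L_u|\le\rho^\ell$. For every $X\subseteq V-u$ with $|X|<\ell$, a maximal reached subset of $X$ has a tree that avoids $X$.

Define $L_v$ likewise. Let $L=L_u\cup L_v$, together with $uv$ if $uv\in G'$.

Suppose the claim fails. By Menger's theorem, some $X$ separates $u$ from $v$ in $(H\cup L)-uv$ but not in $G-D$. Here $|X|<\ell$, and $|X|<\ell-1$ if $uv\in G'$. Choose $T_i$ disjoint from $X$, and also from $\{u\}$ if $uv\in G'$. Then $T_i$ lies in one component of $H-uv-X$.

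The tree in $L_u$ that avoids $X$ either contains $v$, or has $\rho$ vertices and meets $T_i$. The same holds with $u$ and $v$ exchanged. So $X$ does not separate $u$ from $v$, a contradiction. ∎

A **tube** of width $w\ge1$ consists of *cells* $C_1,\dots,C_N\subseteq V$, pairwise disjoint *interfaces* $Y_0,\dots,Y_N$ of size $w$, and a set $S$ of *hubs* disjoint from the cells. Its *interior* is $\bigcup C_i\setminus(Y_0\cup Y_N)$. We require the following.

1. Each $G[C_i]$ is connected and contains $Y_{i-1}\cup Y_i$. Also $C_i\cap C_{i+1}=Y_i$, and non-consecutive cells are disjoint.
2. Every edge with an end in the interior lies inside some $C_i\cup S$.
3. There are $w$ disjoint paths, the **strands**, each a concatenation of $Y_{i-1}$–$Y_i$ paths in $G[C_i]$ for $i=1,\dots,N$.
4. Each $C_i\setminus(Y_{i-1}\cup Y_i)$ contains $\ell$ disjoint connected sets, the **cross-sections**. Each of them meets every strand and contains a neighbor of every hub.

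The *edges of the cell* $C_i$ are the edges inside $C_i\cup S$ with an end in $C_i$. The edges of a tube are those of its cells, and $C_1,C_N$ are its *end cells*. Any run of consecutive cells is again a tube. If $N\ge2$, then $Y_0\cup Y_1\cup S$ is a vertex cut of $G$, so
$$2w+|S|\ge\ell. \tag{1}$$

**Lemma 3.** *There are a skeleton $H$ and a family of $o(n)$ tubes with the following properties.*

- *Each tube has at least five cells, and has $w,|S|=O(1)$.*
- *Cells of different tubes are disjoint, and no cell contains a terminal or a hub of any tube.*
- *The family of all cells is tight.*
- *At most $\varepsilon n$ edges of $H$ are **outer**, meaning that they are not edges of a tube.*

Fix this skeleton and these tubes. In total, the end cells have $o(n)$ edges and the strands have at most $n$ edges.

Next we show that most of a tube can be replaced by its strands. Take cells $J=C_i$ and $J'=C_j$ of one tube, with $j\ge i+2$. They determine an **inner link** and, if neither is an end cell, an **outer link**:

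- In the inner link, $(W,Y,Y',W')=(Y_{i-1},Y_i,Y_{j-1},Y_j)$ and $Z=(C_{i+1}\cup\dots\cup C_{j-1})\setminus(Y\cup Y')$.
- In the outer link, $(W,Y,Y',W')=(Y_i,Y_{i-1},Y_j,Y_{j-1})$ and $Z=V\setminus(S\cup C_i\cup\dots\cup C_j)$.

The *body* of a link is $(J\cup Z\cup J')\setminus(W\cup W')$. Its neighbors lie in $W\cup W'\cup S$. The neighbors of $J\setminus Y$ in the body lie in $J$, and similarly for $J'$.

A **thread** is a $Y$–$Y'$ path with all inner vertices in $Z$. Let $\Theta$ be a set of disjoint threads. An edge set $F$ is *reduced on the link, with threads $\Theta$*, if it contains the edges of $J$, $J'$ and $\Theta$, and no other edge with an end in the body. Let $F^+$ be $F$ together with all edges of $G$ that have an end in the body.

**Lemma 4.** *Let $F$ be reduced on a link with threads $\Theta$, and let $(A,X,B)$ be a separation of $F$ of order less than $\ell$. Choose cross-sections $K\subseteq J$ and $K'\subseteq J'$ avoiding $X$, and name the sides so that $K\subseteq A$. Extend each thread along strands into $J$ and $J'$ until it first reaches $K$ and $K'$.*

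*(a) If $K'\subseteq A$, then $S\cap B=\emptyset$, and $F^+$ has a separation of order at most $|X|$.*

*(b) If $K'\subseteq B$, then $S\subseteq X$, every extended thread meets $X$, and $F^+$ has a separation of order at most $|X|+w-|\Theta|$. Moreover, if $\theta$ is a thread disjoint from those in $\Theta$, then $F\cup\theta$ has a separation of order at most $|X|+1$ whose separator contains $S$ and the ends in $Y$ of all threads in $\Theta+\theta$.*

*The new separations agree with $(A,X,B)$ outside $J\cup Z\cup J'$.*

*Proof.* Every hub has a neighbor in both $K$ and $K'$, which gives the statements about $S$. The *leg* of a vertex of $W$ follows its strand into $J$ until it first reaches $K$. Legs from $W'$ to $K'$ are defined likewise. The legs and extended threads are pairwise disjoint outside $K\cup K'$.

Move into the separator every vertex of $W$ on the side opposite to $K$, and every vertex of $W'$ on the side opposite to $K'$. The leg of each moved vertex contains a vertex of $X$ in the body.

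In case (a), put the whole body in $A$. The vertices released from $X$ pay for the moved vertices.

In case (b), each extended thread joins $A$ to $B$, so it contains a further vertex of $X$ in the body. Put $Y$ in the separator, $J\setminus(Y\cup W)$ in $A$, and the rest of the body in $B$. This is a separation of $F^+$ of the stated order. For $F\cup\theta$, also move to $A$ the $w-|\Theta|-1$ vertices of $Y$ that lie on no thread of $\Theta+\theta$. Their neighbors in $F\cup\theta$ lie in $J\cup S$. ∎

Consider a tube with at least three cells and the inner link of its end cells. To *reduce* the tube along a set of strands, delete its edges except for those of the end cells and those of the threads lying on the given strands.

**Lemma 5.** *Consider vertex-disjoint runs of at least three cells in our tubes, and let $F'$ contain all their edges. Obtain $F$ by reducing each run along all but at most $g$ of its strands. If $F$ has a separation of order $p<\ell-2g$, then $F'$ has one of order at most $p+g$ that agrees with it outside these runs.*

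*Proof.* Choose cross-sections as in Lemma 4 for every run. Suppose two runs are in case (b). Let the narrower have width $w$ and hub set $S$. Then $p\ge|S|+2(w-g)\ge\ell-2g$ by (1), a contradiction. So at most one run is in case (b), and we apply Lemma 4 to the runs in turn. ∎

### 2.2 Take 1: $c(k,\ell)\le1$ for $k<\ell$

Let $H^*$ consist of the outer edges of $H$, the edges of all end cells, and all strands. Then $|H^*|\le(1+\varepsilon+o(1))n$. Cells contain no terminals, so Lemma 5 with $g=0$ turns any violation of $(\mathrm S_i)$ for $H^*$ into one for $H$. Hence $H^*$ is a skeleton.

By Lemma 2, each pair $u,v$ has a system $\mathcal P_{uv}$ of $\ell$ independent paths with at most $R$ edges outside $H^*$. Give each edge of $H^*$ its own color. Color the other edges independently and uniformly from $\lceil\varepsilon n\rceil$ further colors.

Call $u,v$ *bad* if $\mathcal P_{uv}$ contains two distinct monochromatic pairs of edges. The expected number of bad pairs is at most $n^2R^4/(\varepsilon n)^2$. Fix an outcome with $O(R^4)$ bad pairs. For each of them, give fresh colors to the edges of its system outside $H^*$. This takes $O(R^5)=o(n)$ colors.

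Every system now has at least $\ell-1\ge k$ rainbow paths. Hence $c(k,\ell)\le1+2\varepsilon$, and $\varepsilon$ was arbitrary.

### 2.3 Take 2: $c(k,k)\le3$

Let $k=\ell$, and keep $H^*$ and the systems $\mathcal P_{uv}$. Define a graph $\Gamma$ on $E\setminus H^*$ in which two edges are adjacent if they are the first and last edges of a path in some $\mathcal P_{xy}$. An edge $xx'$ gets at most one neighbor from each system $\mathcal P_{xy}$ or $\mathcal P_{x'y}$. So $\Gamma$ has maximum degree less than $2n$.

**Lemma 6.** *Let $u,v$ be non-adjacent. Suppose that distinct edges $e,f\notin H^*$ lie on one path $P$ of $\mathcal P_{uv}$ and are not adjacent in $\Gamma$. Then there are $k$ independent $u$–$v$ paths, with at most $2R$ edges outside $H^*$, none of which contains both $e$ and $f$.*

*Proof.* If $G-e$ or $G-f$ has $k$ independent $u$–$v$ paths, apply Lemma 2. Otherwise there are separations $(A,X,B)$ of $G-e$ and $(A',X',B')$ of $G-f$, both of order $k-1$, with $u\in A\cap A'$ and $v\in B\cap B'$.

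The path $P$ avoids $X\cup X'$. Going from $u$, let it traverse $e=xx'$ and later $f=y'y$. Then $x\in A$, $x'\in B\cap A'$, $y'\in B\cap A'$ and $y\in B'$.

The sides $A\cap A'$, $B\cup B'$ give a separation of $G-e$. The sides $A\cup A'$, $B\cap B'$ give one of $G-f$. Their orders sum to $2k-2$ and each is at least $k-1$. So we may assume that $A\subseteq A'$ and $B'\subseteq B$.

Both $\mathcal P_{uv}$ and $\mathcal P_{xy}$ run from $A$ to $B'$. Each of their paths therefore contains exactly one element of $X\cup\{e\}$ and exactly one of $X'\cup\{f\}$. Deleting $A\cup B'$ from either system leaves $k$ disjoint paths from $X+x'$ to $X'+y'$.

Replace these middle paths of $\mathcal P_{uv}$ by those of $\mathcal P_{xy}$. In $\mathcal P_{xy}$, the edge $e$ is a first edge and $f$ is a last edge. As they are not adjacent in $\Gamma$, they lie on different paths. They still do after the replacement. ∎

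Give each edge of $H^*$ its own color. Color the other edges one at a time from a palette of $2n+\lceil\varepsilon n\rceil$ further colors. Each edge chooses uniformly among the colors absent from its neighbors in $\Gamma$.

A given pair of edges is monochromatic with probability at most $(\varepsilon n)^{-1}$. Two distinct pairs are both monochromatic with probability at most $(\varepsilon n)^{-2}$. Indeed, if they have the same later edge, we may replace one of them by the pair of earlier edges.

Call $u,v$ bad if they are not joined by $k$ independent rainbow paths. The expected number of bad adjacent pairs is at most $\ell n\cdot R^2/(\varepsilon n)$. For a bad non-adjacent pair, some path of $\mathcal P_{uv}$ contains a monochromatic pair $e,f$. The system that Lemma 6 provides for $e,f$, fixed in advance, must then contain a different monochromatic pair. So the expected number of bad non-adjacent pairs is at most $n^2R^2(2R)^2/(\varepsilon n)^2$.

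Repair the $O(R^4)$ bad pairs as in Take 1. This gives $c(k,k)\le3+2\varepsilon$.

### 2.4 Take 3: $c(k,\ell)\le312/d$

Takes 1 and 2 settle $d\le312$. Assume $d>312$ and put $g=\lfloor(d-33)/28\rfloor$.

Choose $M$ so that the cells with more than $M$ vertices have total size at most $\varepsilon n$. Call these cells *large*. An edge is **private** if it is an outer edge of $H$, an edge of an end cell, or a strand edge in a large cell. There are at most $(2\varepsilon+o(1))n$ private edges.

In each tube, let $m_P$ be the number of non-private edges on the strand $P$, and let $m=\sum_Pm_P$. The $\min\{g,w\}$ strands with the largest $m_P$ are *long*, and the others are *short*. A short strand has $m_P\le m/g$. The non-private edges of short strands are **shared**. Edges that are neither private nor shared are **random**.

We first choose paths, and then color the edges.

**Lemma 7.** *Let $F$ be reduced on some links with disjoint bodies. Suppose that $u,v$ are non-adjacent in $F$ and lie outside $J\cup Z\cup J'$ for each link. If $\kappa_F(u,v)\ge p$ and $p\le\ell$, then $F$ has $p$ independent $u$–$v$ paths with the following property: a path that uses a thread of a link uses no other thread of that link and no hub of its tube.*

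*Proof.* Delete threads for as long as $\kappa_F(u,v)\ge p$ is preserved, and then take any $p$ independent paths. Let $\theta$ be a thread they use. Some separation of $F-\theta$ of order less than $p$ has $u$ and $v$ on opposite sides.

Case (a) of Lemma 4 would contradict $\kappa_F(u,v)\ge p$. So case (b) gives a $u$–$v$ separator of $F$ of size at most $p$ that contains all hubs and one end of every remaining thread of the link. Each of our paths contains exactly one of its vertices. ∎

Fix $u,v$. A cell is *open* if it contains $u$ or $v$. A *section* is a maximal run of non-open cells in a tube. Take $L$ from Lemma 2 for $H$ and $G'=G$. Form $F_{uv}$ from $H\cup L$ by adding all tube edges, deleting $uv$ if present, and reducing every section of at least three cells along its short strands.

The non-end cells of reduced sections are *removed*, and all other cells are *kept*. A **station** is a maximal run of kept cells. It is *inner* if it contains no end cell of its tube. Every inner station contains $u$ or $v$.

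Call the kept cells other than the end cells of the tubes **special**. There are at most eight of them: at most four open cells and at most four neighbors of open cells.

**Lemma 8.** *Suppose that $u$ and $v$ do not both lie in inner stations of one tube. Then $F_{uv}$ has $\ell-2g-1$ independent $u$–$v$ paths, each using at most one thread in each tube.*

*Proof.* Before the reductions there are $\ell-1$ independent paths. So Lemma 5 gives $\kappa_{F_{uv}}(u,v)\ge\ell-2g-1$. Take paths from Lemma 7.

A tube without an inner station has at most one reduced section, and we are done there. Otherwise the tube has one inner station, containing exactly one of $u,v$, and two reduced sections. A path that uses a thread of this tube avoids its hubs, so it enters and leaves the station only along threads. It does so an odd number of times, and at most once on each side. Hence it uses exactly one thread. ∎

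In the remaining case a path may have to leave the tube at one end and return at the other. We fix routes for this in advance.

For each tube, choose $u_0$ and $v_0$ in cross-sections of its first and last cells, and take the paths of Lemma 8 for this pair. Let the tube have $s$ hubs and $w'$ short strands. At most $s+w'$ of the paths use a hub or a thread of this tube. Each of the others contains a $Y_0$–$Y_N$ path that avoids $S$ and has no inner vertex in the tube.

Discard the at most $2g$ of these subpaths that have an end on a long strand. Call the remaining ones the **returns** of the tube. They are disjoint, and their number $q$ satisfies
$$s+w'+q\ge\ell-4g-1. \tag{2}$$

Join two distinct strands if they contain the two ends of a return. The resulting graph has maximum degree at most two. Give the short strands **labels** in $\{1,2,3\}$ so that joined strands have different labels.

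Now suppose that $u$ and $v$ both lie in inner stations of one tube. Let $J$ be the last cell of its first section, and $J'$ the first cell of its last section. Extend each return along the strands at its ends to a thread of the outer link of $J,J'$.

Let $F$ consist of these $q$ threads and the edges of the cells from $J$ to $J'$. Delete $uv$ if present. If there is a middle section with at least three cells, reduce it along its short strands.

**Lemma 9.** *The graph $F$ has $\ell-4g-2$ independent $u$–$v$ paths, each using at most one thread of the outer link and the middle section together.*

*Proof.* Suppose that a separation $(A,X,B)$ of $F$ of order less than $\ell-4g-2$ has $u$ and $v$ on opposite sides. Apply Lemma 4 to the outer link.

In case (b), $X$ contains $S$ and a vertex of each extended thread. Each short strand also contains a $K$–$K'$ path running through the cells between $J$ and $J'$. All but at most one of these paths avoid the edge $uv$, so they lie in $F$ and meet $X$. Outside $K\cup K'$ they are disjoint from the extended threads. Thus $|X|\ge s+q+w'-1$, contradicting (2).

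In case (a), pass to $F^+$ and apply Lemma 5 to the middle section, if it was reduced. Edges between hubs cannot join the two sides, because $S\cap B=\emptyset$. We obtain a separation of $G-uv$ of order less than $\ell-1$ with $u,v$ on opposite sides. This is impossible.

So Lemma 7 applies. If the middle section was reduced, the station containing $u$ does not contain $v$. The parity argument of Lemma 8 then shows that no path uses both an outer and a middle thread. ∎

Call an edge of a chosen path a **through edge** if it lies both on a short strand and on a thread used by that path. Lemmas 8 and 9 give, for every pair $u,v$, a system of $\ell-4g-2$ independent paths with the following properties.

- **(R1)** Apart from at most $R$ outer edges, every edge is private, a through edge, or an edge of one of the at most eight special cells.
- **(R2)** In each tube, the through edges of one path lie on a single strand or on two strands with different labels.
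- **(R3)** At most three paths have through edges on any given strand.

For the paths of Lemma 9, the exceptional edges in (R1) come from the set $L$ of $u_0,v_0$. Property (R2) holds in the other tubes because a return is part of a path from Lemma 8. Property (R3) holds because at most three threads run along any strand.

**Lemma 10.** *The shared edges of a tube can be colored with $3m/g+O(1)$ colors, and each cell $C$ can be given a set $\sigma(C)$ of at most $g$ strands, so that:*

*(i) no color occurs twice on a strand or twice in a cell;*

*(ii) any other edge with the color of a shared edge of $C$ lies on a strand in $\sigma(C)$;*

*(iii) any two cells have at most one color in common.*

*Proof.* Assume $m>0$ and put $\lambda=g/m$. For a set $U$ of short strands, let $\omega(U)=\prod_{P\in U}\lambda m_P$, and let $\Omega=\sum_{|U|\le g}\omega(U)$. Since $\sum_P\lambda m_P\le g$,
$$\sum_{|U|=g+1}\omega(U)\le\frac g{g+1}\sum_{|U|=g}\omega(U)\le\Omega. \tag{3}$$

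Assign each cell fractionally to the sets $\sigma$ of at most $g$ short strands, in proportions $\omega(\sigma)/\Omega$. Then $m_P\,\omega(\sigma)/\Omega$ shared edges of $P$ are assigned to $\sigma$.

Among all fractional assignments with these totals, take a basic solution. The totals impose at most $w2^w$ equations, so at most $w2^w$ cells are split. Round those cells arbitrarily. A cell has at most $M$ shared edges, so each total changes by $O(1)$. This defines $\sigma(C)$.

The *class* of a shared edge in the cell $C$ and on the strand $P$ is $\sigma(C)\cup\{P\}$. An edge of class $U$ on $P$ lies in a cell assigned to $U-P$ or, if $|U|\le g$, to $U$. So the number of such edges is at most $n_U+O(1)$, where
$$n_U=\frac{\omega(U)}{\Omega}\left(\frac1\lambda+\frac mg\,\mathbf 1_{|U|\le g}\right).$$
By (3), the sum of $n_U$ over $|U|\le g+1$ is at most $3m/g$.

Give each class $U$ its own palette of $n_U+O(1)$ colors, and color greedily. When coloring an edge of $C$ on $P$, avoid the colors already on $P$, those in $C$, and those in any cell that already has a color in common with $C$. A color occurs on at most $w$ edges, so the last two conditions exclude at most $M+wM^2$ colors. The palette is therefore large enough, and (i) and (iii) hold.

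Another edge with the color of this edge has the same class and is not on $P$. So it lies on a strand in $\sigma(C)$, which proves (ii). ∎

We can now color $G$, using disjoint palettes for the three kinds of edges.

- Give each private edge its own color.
- In each tube, with a separate palette, give a shared edge the pair consisting of its color from Lemma 10 and the label of its strand. This uses $9n/g+o(n)$ colors in total and preserves (i)–(iii).
- Color the random edges independently and uniformly from $\lceil\varepsilon n\rceil$ colors.

By (R1) and tightness, each system contains $O(R)$ random edges. The probability that, in some system, three of them repeat the colors of earlier ones is $O(n^2R^6/n^3)=o(1)$. Fix an outcome in which this does not happen.

Consider a system, and count the paths that are not rainbow.

- At most two paths repeat a color on random edges.
- At most $\binom82=28$ paths repeat a color on shared edges of special cells, by (i) and (iii).
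- Suppose a shared edge of a special cell $C$ has the color of a through edge on the same path. By (ii), that through edge lies on a strand in $\sigma(C)$. By (R3), this affects at most $3\cdot8g$ paths.
- Two through edges of one path have different colors, by (R2), (i) and the labels.

So at least $\ell-28g-32\ge k$ paths are rainbow. We have used at most $(9/g+3\varepsilon+o(1))n$ colors. Since $\varepsilon$ was arbitrary and $d>312$,
$$c(k,\ell)\le\frac9g\le\frac{252}{d-60}\le\frac{312}d.$$

### 2.5 Proof of Lemma 3

Put $b=\lceil4\ell^2/\varepsilon\rceil$ and $\beta=\ell b$. In Steps 1–4 we fix one terminal set $T=T_i$ and construct an edge set $H_T$ with property $(\mathrm S_i)$, together with some tubes. Step 5 combines the results.

**Step 1: marking narrow cuts.** Give every edge weight $1/b$. Write $(A,X,B)\preceq(A',X',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

While some $T$-cut has capacity less than $\ell$, choose a $\preceq$-minimal one among those of minimum capacity. *Mark* the edges between its sides and raise their weights to $1$. As $G$ is $\ell$-connected, each choice marks a new edge. Every chosen cut has fewer than $\beta$ edges between its sides, and has $|N(A)|<\beta$.

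At the end apply Theorem 2, with cost $0$ on marked edges and cost $1$ on the others. We obtain a set $H_T$ that satisfies $(\mathrm S_i)$ and has at most $2\ell n/b\le\varepsilon n/(2\ell)$ unmarked edges. It remains to put almost all its marked edges into tubes.

The minimum capacity never decreases and is a multiple of $1/b$. So the process splits into at most $\ell b$ *phases*, in each of which it is constant.

Let $(A,X,B)$ be chosen before $(A',X',B')$ in one phase. Both had minimum capacity when the first was chosen. After possibly exchanging $A'$ and $B'$, both $A\cap A'$ and $B\cap B'$ meet $T$. The partitions with sides $A\cap A',B\cup B'$ and $A\cup A',B\cap B'$ are then $T$-cuts. Their capacities sum to at most those of the two given cuts, so both have minimum capacity. By minimality, the first of them is $(A,X,B)$. Undoing the exchange, we find that
$$(A,X,B)\preceq(A',X',B')\qquad\text{or}\qquad A\cap A'=\emptyset.$$

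Thus the sets $A$ chosen in a phase form a laminar family. Group the cuts by $A\cap T$. There are at most $2|T|$ groups, and the distinct sets $A$ in a group form a *chain* $A_0\subset\dots\subset A_p$. The sets $A_p\setminus A_0$ avoid $T$ and are disjoint for different chains of the phase. There are $o(n)$ chains altogether.

Assign an edge marked by a chain to the least index $j$ such that $A_j$ contains an end of it. The sides $B$ shrink along the chain, so this edge already crosses the first cut with side $A_j$. Hence each index receives at most $\beta$ edges. For $j\ge1$ they lie inside $N[A_j]\setminus A_{j-1}$. We ignore the $o(n)$ edges assigned to an index $0$.

**Step 2: uniform blocks.** In a chain, put $\partial_j=N(A_j)$. For $i<j$, put
$$V_{ij}=N[A_j]\setminus A_i,\qquad S_{ij}=\partial_i\cap\partial_j.$$
We will repeatedly use the following fact.

$(\ast)$ A path from $N[A_i]$ to $V\setminus A_j$ contains a $\partial_i$–$\partial_j$ path inside $V_{ij}$.

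To see this, stop at the first vertex outside $A_j$, and start from the last vertex in $N[A_i]$ up to that point.

A component of $G[V_{ij}\setminus S_{ij}]$ is *crossing* if it meets both $\partial_i$ and $\partial_j$. The *type* of the interval $[i,j]$ is the following quadruple:

1. the size of $S_{ij}$;
2. the number of crossing components;
3. the number of pairs consisting of a vertex of $S_{ij}$ and a crossing component not adjacent to it;
4. the maximum number of disjoint $\partial_i$–$\partial_j$ paths in $G[V_{ij}\setminus S_{ij}]$.

There are $O(1)$ types, which we order lexicographically. Enlarging an interval cannot increase its type. Indeed, $S_{ij}$ can only shrink. If it stays the same, then by $(\ast)$ each new crossing component contains an old one. If their number also stays the same, each contains exactly one, so adjacencies can only be gained. Finally, the fourth entry cannot grow, again by $(\ast)$.

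Start with the intervals $[0,p]$ of all chains. Cut each current interval, from left to right, into shortest subintervals of the same type as itself, called *parts*. A remainder of larger type may be left over.

The sets $V_{ij}$ of the parts have total size $O(n)$. By Lemma 1, we may set aside $o(n)$ parts so that the other sets form a tight family. Call each maximal run of the other parts within a current interval a **block**. A block has the same type as each of its parts.

From each part $[i,j]$ that was set aside, discard the index $j$ and the edges assigned to it. The interval $[i,j-1]$, if nontrivial, has larger type. Repeat the procedure on these intervals and on the remainders. It ends after $O(1)$ rounds.

We obtain $o(n)$ blocks whose parts form a tight family. All but $o(n)$ marked edges lie inside the set $V_{ij}$ of a part.

**Step 3: from blocks to tubes.** Relabel a block so that its parts are $[0,1],\dots,[t-1,t]$, and write $V_j=V_{j-1,j}$. Equality of types has these consequences.

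- The set $S^*=S_{0t}$ equals $S_{j-1,j}$ for every $j$. So non-consecutive sets $V_j$ meet only in $S^*$.
- Each crossing component $D$ of the block contains exactly one crossing component $D_j$ of the $j$th part, and every crossing component of a part arises in this way.
- Each $D_j$ has the same set $S$ of neighbors in $S^*$ as $D$.

Fix $D$, and take a maximum family of $w$ disjoint $\partial_0$–$\partial_t$ paths in it. By $(\ast)$, each $D_j$ has at least $w$ disjoint $\partial_{j-1}$–$\partial_j$ paths. Summing over all $D$ and comparing fourth entries shows that it has no more. By Menger's theorem, some set $Z_j\subseteq D_j$ of size $w$ meets all $\partial_{j-1}$–$\partial_j$ paths in $D_j$. Each of our $w$ paths meets $Z_j$ exactly once.

Let $L_j$ be the set of vertices reachable from $\partial_0$ in $D-Z_j$. Then
$$L_j\subseteq A_j,\qquad L_i\cup D_i\subseteq L_j\ \ (i\le j-2),\qquad D\cap V_i\subseteq L_j\ \ (i\le j-3). \tag{4}$$
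The first inclusion follows from $(\ast)$. For the second, $L_i\cup D_i$ is reachable from $\partial_0$ inside $D\cap(V_1\cup\dots\cup V_i)$, which avoids $Z_j$. For the third, a path in $D$ from $V_i$ to $Z_j$ meets $D_{j-2}$ before it reaches $Z_j$.

Put $r=2\ell+2$, and use the indices $j_a=2+ar$ with $a\ge0$ and $j_a\le t-1$. Define
$$Y_a=Z_{j_a},\qquad C_a=(L_{j_a}\cup Y_a)\setminus L_{j_{a-1}}\quad(a\ge1).$$
If there is at least one cell, these sets form a tube with hub set $S$, as we now check.

The intersections of the cells are as required by (4). The interior lies in $A_t\setminus N[A_0]$, so its neighbors lie in $D\cup S$. The neighbors of $L_j$ in $D$ lie in $Z_j$, which gives condition 2. Each of the $w$ paths is in $L_j$ exactly until it meets $Z_j$, so they provide the strands. The cross-sections of $C_a$ are the sets $D_j$ with $j=j_{a-1}+2,\,j_{a-1}+4,\dots,\,j_a-2$. Finally, every vertex of $C_a$ is connected inside $C_a$ to an interface, and hence along a strand to a fixed cross-section. So $C_a$ is connected.

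By (4), each cell lies in $O(1)$ consecutive sets $V_j$. Each of these sets meets $O(1)$ cells of its block. Hence the cells form a tight family. The cells lie in $A_t\setminus A_0$, so different tubes from one phase are vertex-disjoint.

**Step 4: the non-crossing components.** Ignore the edges inside $S^*$ and inside the first and last $2r$ sets $V_j$ of each block. By tightness, there are $o(n)$ of them.

Consider a remaining marked edge of a block. By (4), it has an end in the interior of a tube, or in a non-crossing component of the block that meets one of the other sets $V_j$. Call such a component a *pocket*.

By $(\ast)$, a pocket meets at most two consecutive sets $V_j$, since otherwise it would contain a crossing component of a part. It therefore avoids $\partial_0\cup\partial_t$ and $T$, and its neighbors lie in $S^*$.

Process the blocks in turn. For every pair $x,y\in S^*$, consider the pockets through which $H_T$ has an $x$–$y$ path. Retain $\ell$ of them, or all of them if there are fewer. Delete from $H_T$ the edges meeting any pocket that was not retained.

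This preserves $(\mathrm S_i)$. If a path avoiding $X$ passed from $x$ to $y$ through a deleted pocket, then one of $\ell$ retained pockets avoids $X$ and provides a replacement. Only $o(n)$ pockets are retained overall, so only $o(n)$ edges meet them.

Thus all but $\varepsilon n/(2\ell)+o(n)$ edges of $H_T$ are edges of tubes.

**Step 5: making the tubes disjoint.** Let $H$ be the union of the sets $H_T$ over the $\ell$ terminal sets. It is a skeleton. We have $o(n)$ tubes from $O(1)$ phases, and each vertex lies in $O(1)$ cells. Removing $o(n)$ cells splits the tubes into $o(n)$ shorter tubes and, by tightness, loses $o(n)$ tube edges.

First remove all cells that contain a terminal or a hub of any tube. Then process the phases in order. From the tubes of the current phase, remove every cell that meets an end interface of a surviving tube of an earlier phase.

Each resulting tube is connected and avoids the end interfaces and hubs of the earlier tubes. So it is either disjoint from all of them or contained in the interior of one. In the latter case discard it, since its edges are edges of that earlier tube.

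Finally, discard the tubes with fewer than five cells. The set $H$ now has at most $\varepsilon n/2+o(n)\le\varepsilon n$ outer edges. This proves Lemma 3 and completes the proof of Theorem 1. ∎

## 3 Conclusions

For fixed $k\le\ell$ and large $n$, the largest rainbow $k$-connection number of an $\ell$-connected graph on $n$ vertices has order $n/(\ell-k+1)$, with absolute implied constants. We did not optimize the constant $312$, and we expect the lower bound to be the truth.

**Conjecture 1.** *For all $1\le k\le\ell$, we have $c(k,\ell)=1/(\ell-k+1)$.*

Our proof needs $n$ to be large in terms of $\ell$. It remains open whether $\mathrm{rc}_k(G)\le Cn/(\ell-k+1)$ holds with an absolute constant $C$ for all $n$, even when $k=\ell$.
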